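\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\EE}{\mathbb E}
\allowdisplaybreaks[1]
\title{Exact bounds for triangles in $C_5$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\vspace{-3em}
\begin{abstract}
We prove that, for large $n$, a $C_5$-free graph on $n$ vertices has at
most $(n/3)^{3/2}+n/6$ triangles. For every large prime power $q$ we
obtain the exact values
\[
 \ex(3q^2+q,K_3,C_5)=q^2(q+1),\qquad
 \ex\bigl(3(q^2+q+1),K_3,C_5\bigr)=(q+1)(q^2+q+1),
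\]
and we show that the extremal graphs are those given by the construction
of Bollob\'as and Gy\H{o}ri from dual affine and projective planes. We
also prove a stability theorem with optimal dependence on the number of
missing triangles.
\end{abstract}

\section{Introduction}
The generalized Tur\'an number $\ex(n,F,H)$ is the largest number of
copies of $F$ in a graph on $n$ vertices with no subgraph isomorphic to
$H$. Graphs are finite and simple throughout. This paper concerns the
lower-order terms and exact values of $\ex(n,K_3,C_5)$.

Bollob\'as and Gy\H{o}ri \cite{BG} showed that this function has order
$n^{3/2}$. Their lower bound comes from the following construction.
Let $\Pi$ be an incidence structure of points and lines in which two
lines have at most one common point. The graph $G(\Pi)$ has one vertex
for each point and two adjacent vertices for each line, and both
vertices of a line are joined to all points on that line. We call
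$G(\Pi)$ a \emph{Bollob\'as--Gy\H{o}ri graph}. It has no five-cycle, and
its triangles correspond to the incidences of $\Pi$. Projective planes
give $\ex(n,K_3,C_5)\ge(1-o(1))(n/3)^{3/2}$.

The leading constant $5/4$ in the upper bound of \cite{BG} was lowered
to $\sqrt3/2$ by Alon and Shikhelman \cite{AS}, to $1/(2\sqrt2)$ by
Ergemlidze, Methuku, Salia and Gy\H{o}ri \cite{EGMS}, to less than
$0.232$ by Ergemlidze and Methuku \cite{EM}, and to $1/(2\sqrt6)$ by Lv,
He and Lu \cite{LHL}. Recently Gao, He and Yang \cite{GHY} and Cui,
Gy\H{o}ri, Zhang and Zhu \cite{CGZZ} proved that
\[
 \ex(n,K_3,C_5)=(n/3)^{3/2}+o(n^{3/2}).
\]
Both proofs use the removal lemmas of Conlon, Fox, Sudakov and Zhao
\cite{CFSZ}. The result leaves open the size of the error term and the
structure of the extremal graphs.

We give an upper bound that is attained for infinitely many $n$. Let
$\rho=\rho(n)$ be the positive real number with $3\rho^2+\rho=n$, and
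put $\Phi(n)=\rho^3+\rho^2$. Writing $\nu=\sqrt{n/3}$, we have
\begin{equation}\label{eq:expansion}
 \rho=\nu-\frac16+\frac1{72\nu}+O(\nu^{-3}),\qquad
 \Phi(n)=\nu^3+\frac{\nu^2}2-\frac{5\nu}{24}+O(1).
\end{equation}

\begin{theorem}\label{thm:main}
For all sufficiently large $n$,
\[
 \ex(n,K_3,C_5)\le\lceil\Phi(n)\rceil\le\left(\frac n3\right)^{3/2}+\frac n6.
\]
\end{theorem}

\begin{theorem}\label{thm:exact}
Let $q$ be a sufficiently large integer and let $G$ be a $C_5$-free graph.
\begin{enumerate}
\item[(i)] If $G$ has $3q^2+q$ vertices, then it has at most $q^2(q+1)$
triangles. Equality holds if and only if $G=G(\Pi)$, where $\Pi$ is the
dual of an affine plane of order $q$.
\item[(ii)] If $G$ has $3(q^2+q+1)$ vertices, then it has at most
$(q+1)(q^2+q+1)$ triangles. Equality holds if and only if $G=G(\Pi)$,
where $\Pi$ is a projective plane of order $q$.
\end{enumerate}
\end{theorem}

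Both kinds of plane exist when $q$ is a prime power. By part (i), none
of the three coefficients in the expansion of $\Phi$ can be lowered.
Some lower bound on $q$ is needed: six copies of $K_4$ with a common
vertex have $24$ triangles on $19$ vertices, while the Fano plane gives
$21$ triangles on $21$ vertices. Our last result describes the graphs
that come close to the bound.

\begin{theorem}\label{thm:stability}
There is an absolute constant $C$ such that the following holds for all
sufficiently large $n$. A $C_5$-free graph with $n$ vertices and $T$
triangles can be turned into a Bollob\'as--Gy\H{o}ri graph by deleting
at most $C(\Phi(n)+1-T)/\sqrt n$ vertices, and then all edges that lie
in no triangle.
\end{theorem}

This is best possible apart from the value of $C$. If we add $j\ge1$
disjoint copies of $K_4$ to an extremal graph from
Theorem~\ref{thm:exact}, then $\Phi(n)+1-T=O(j\sqrt n)$, and at least
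$j$ vertices must be deleted.

The closest earlier exact result is due to Keevash, Sudakov and
Verstra\"ete \cite{KSV}. They showed that incidence graphs of large
projective planes have the most edges among $\{C_4,C_5\}$-free graphs of
the same order. We follow their plan of passing from approximate to exact
structure. We do not determine $\ex(n,K_3,C_5)$ for every large $n$. By
Theorem~\ref{thm:exact}, doing so would decide for which large orders a
projective plane exists. We also do not know whether a
Bollob\'as--Gy\H{o}ri graph is extremal for every large $n$; see
Section~\ref{sec:other}.

\paragraph{Overview of the proof.}
We first show that a graph with $(1-o(1))\nu^3$ triangles contains an
almost regular Bollob\'as--Gy\H{o}ri graph, called a \emph{core}, on all
but $o(n)$ of its vertices. For this we adapt the arguments of
\cite{GHY} to graphs slightly below the asymptotic bound, and we analyze
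the case of equality.

The main new step deals with the vertices outside a maximal core. The
derivative of $\nu^3$ with respect to $n$ is $\nu/2$, so we would like
each outside vertex to account for fewer than $\nu/2$ triangles. This can
fail, and deleting vertices of small degree is therefore not enough. We
show that any excess is paid for by pairs of lines of the core that do
not meet. The classical count of pairs of lines charges more for these
vertices and pairs than they can contribute. This gives
Theorems~\ref{thm:main} and~\ref{thm:stability}, and
Theorem~\ref{thm:exact} follows by using that degrees are integers.

\paragraph{Organization and notation.}
Section~\ref{sec:framework} states three lemmas and derives the theorems
from them. Section~\ref{sec:core} bounds the triangles outside a core
(Lemma~\ref{lem:core}). Sections~\ref{sec:bipartite} and~\ref{sec:near}
prove Lemmas~\ref{lem:bipartite} and~\ref{lem:near}, which produce the
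core. Statements containing $o(\cdot)$ refer to sequences of graphs with
$n\to\infty$, and their conclusions are asserted for large $n$. We always
write $\nu=\sqrt{n/3}$, and we fix
\[
 \eta=10^{-3},\qquad \kappa=\eta^2/64.
\]

\section{Proof of Theorems~\ref{thm:main}--\ref{thm:stability}}\label{sec:framework}

\subsection{Books and cores}
A \emph{book} is a union of triangles $stp_1,\ldots,stp_k$ with $k\ge1$.
Its \emph{base} is $st$, its \emph{pages} are the vertices $p_i$, and
its other edges are \emph{spokes}. Call two triangles related if they
share an edge. A \emph{block} is the union of the triangles in one class
of the equivalence relation that this generates. Distinct blocks are
edge-disjoint.

\begin{proposition}[{\cite[Section~2]{EGMS}}]\label{prop:blocks}
Let $G$ be a $C_5$-free graph in which every edge lies in a triangle.
Then each block is a book or a $K_4$, and each four-cycle is contained in
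one block.
\end{proposition}

\begin{proposition}\label{prop:basic}
Let $G$ be as in Proposition~\ref{prop:blocks}.
\begin{enumerate}
\item[(i)] Two nonadjacent vertices have at most two common neighbors.
\item[(ii)] If an edge lies in at least three triangles, then its block
is a book with this edge as base, and each spoke of the book lies in only
one triangle.
\item[(iii)] Any $j$ neighbors of a vertex span at most $j$ edges.
\item[(iv)] Any vertex set $U$ spans $O(|U|^{3/2})$ edges and
$O(|U|^{3/2})$ triangles.
\end{enumerate}
\end{proposition}

\begin{proof}
If two nonadjacent vertices have several common neighbors, then the
resulting four-cycles all lie in one block. The two vertices are pages
of this block and their common neighbors are the ends of its base. This
proves (i). Part (ii) is immediate from Proposition~\ref{prop:blocks}.
A neighborhood contains no path with three edges, so its components are
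stars and triangles, which gives (iii). Suppose that $U$ spans $e$ edges
and $t$ triangles. Then $3t\le2e$ by (iii). By (i), the number of
two-edge paths in $U$ is at most $|U|^2+3t=O(|U|^2)$, and (iv) follows
by convexity.
\end{proof}

A \emph{book system} is a graph as in Proposition~\ref{prop:blocks} whose
blocks are all books, with a base specified in each. Its spokes form the
\emph{spoke graph} $H$. If the system has $T$ triangles, then $e(H)=2T$.
We write $t_v$ for the number of triangles containing $v$. To
\emph{discard} a triangle, we delete its two spokes, and also its base if
it was the last triangle of its book. The result is again a book system.

A \emph{configuration} in a $C_5$-free graph is a pair $(P,\cL)$, where
$\cL$ is a set of pairwise disjoint edges, called \emph{lines}, and $P$
is a set of vertices not covered by $\cL$, called \emph{points}. A point
\emph{lies on} a line if it is adjacent to both ends of the line. Two
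lines \emph{meet} if some point lies on both, and two points are
\emph{collinear} if they lie on a common line. Two lines $st$ and $s't'$
cannot have two common points $p,p'$, since $stps'p'$ would be a
five-cycle.

A \emph{core} of an $n$-vertex $C_5$-free graph is a configuration in
which every line contains at least $(1-\eta)\nu$ points and every point
lies on at least $(1-2\eta)\nu$ lines. It is \emph{maximal} if it is
contained in no other core.

\subsection{The main lemmas}
The first lemma bounds the number of triangles in terms of a maximal core.

\begin{lemma}\label{lem:core}
Let $G$ be a $C_5$-free graph with $n$ vertices and $T$ triangles, and
let $(P,\cL)$ be a maximal core with $|P|,|\cL|=(1+o(1))\nu^2$. Suppose
that the core has $m$ incidences and $\mu$ unordered pairs of lines that
do not meet. Let $X$ be the set of vertices outside the core, and put
$r=|X|$.
\begin{enumerate}
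\item[(i)] No two points are adjacent, and no two ends of different
lines are adjacent. In particular, the triangles of $G-X$ are exactly the
$m$ triangles given by the incidences.
\item[(ii)] We have
\[
 T\le m+(1-\kappa)\left(\frac\mu\nu+\frac{\nu r}2\right).
\]
\end{enumerate}
\end{lemma}

The other two lemmas are stability versions of Lemmas~2.2 and~2.4 of
\cite{GHY}. The latter assumes that the triangle count exceeds $\nu^3$ by
a constant factor, so it cannot be applied to the graphs considered here.

\begin{lemma}\label{lem:bipartite}
Consider a book system on $n$ vertices with $T\ge(1-o(1))\nu^3$
triangles, whose spoke graph is bipartite and has maximum degree
$O(\sqrt n)$. Then $T=(1+o(1))\nu^3$. Moreover, there is a configuration
with $(1+o(1))\nu^2$ points and $(1+o(1))\nu^2$ lines in which each point
and each line has at least $(1-\eta/2)\nu$ incidences.
\end{lemma}

\begin{lemma}\label{lem:near}
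Consider a book system on $n$ vertices with $T\ge(1-o(1))\nu^3$
triangles and $t_v\ge0.499\nu$ for every $v$. Then its spoke graph has
maximum degree $O(\sqrt n)$ and can be made bipartite by deleting
$o(n^{3/2})$ edges.
\end{lemma}

\subsection{The upper bound and stability}\label{sec:upper}
Consider a sequence of $C_5$-free graphs $G$ with $T\ge(1-o(1))\nu^3$
triangles. We find a core in $G$ and derive an inequality from which all
three theorems will follow.

By \cite[Corollary~1.4]{CFSZ}, an $n$-vertex $C_5$-free graph can be made
triangle-free by deleting $o(n^{3/2})$ edges. Hence only $o(n^{3/2})$
blocks of $G$ are copies of $K_4$. Removing their edges, and the edges in
no triangle, leaves a book system with at least $(1-o(1))\nu^3$
triangles. As long as the current system has $i$ vertices and some vertex
lies in fewer than $0.499\sqrt{i/3}$ triangles, discard these triangles
and delete the vertex. Suppose that $n'$ vertices and $T'$ triangles
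remain at the end, and put $\nu'=\sqrt{n'/3}$. At most
$0.998(\nu^3-\nu'^3)+O(\nu)$ triangles were discarded, so
\begin{equation}\label{eq:deletion}
 T'\ge\nu'^3+0.002(\nu^3-\nu'^3)-o(\nu^3).
\end{equation}
By Proposition~\ref{prop:basic}(iv), this forces $n'=\Omega(n)$, and
therefore $T'\ge(1-o(1))\nu'^3$. By Lemma~\ref{lem:near}, we can make the
spoke graph bipartite by discarding $o(n^{3/2})$ more triangles.
Lemma~\ref{lem:bipartite} then gives $T'=(1+o(1))\nu'^3$, so
$n'=(1-o(1))n$ by \eqref{eq:deletion}. The configuration supplied by that
lemma is thus a core of $G$.

Extend it to a maximal core $(P,\cL)$, and write $a=|P|$ and $b=|\cL|$.
Since $a,b\ge(1-o(1))\nu^2$ and $a+2b\le3\nu^2$, both $a$ and $b$ equal
$(1+o(1))\nu^2$. So Lemma~\ref{lem:core} applies, and we use its notation.
Note that $a=n-2b-r$.

Let $y_p$ be the number of lines through the point $p$. We count pairs
of lines as in Reiman's bound \cite{Reiman}:
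\begin{equation}\label{eq:pairs}
 \sum_{p\in P}y_p(y_p-1)=b(b-1)-2\mu.
\end{equation}
For every real $d$, this gives
\begin{equation}\label{eq:square}
 \sum_{p\in P}(y_p-d)^2+2\mu=b(b-1)+ad^2-(2d-1)m.
\end{equation}
Taking $d=\sqrt b$, we obtain
\[
 m\le\psi(\sqrt b)-\frac{2\mu+rb}{2\sqrt b-1},\qquad\text{where}\quad
 \psi(d)=\frac{d^2(n-1-d^2)}{2d-1}.
\]
The subtracted term is $(1+o(1))(\mu/\nu+\nu r/2)$. Hence
Lemma~\ref{lem:core}(ii) gives $T\le\psi(\sqrt b)-\kappa\nu r/4$.
A direct calculation using $n=3\rho^2+\rho$ shows that
\[
 \psi(\rho)=\Phi(n),\qquad \psi'(\rho)=-\frac{2\rho}{2\rho-1},\qquad
 \psi''(d)=-(3+o(1))\nu\quad\text{for }d=(1+o(1))\nu.
\]
By Taylor's theorem,
$\psi(\sqrt b)\le\Phi(n)-\nu(\sqrt b-\rho)^2+O(1/\nu)$. We conclude that
\begin{equation}\label{eq:master}
 T+\nu(\sqrt b-\rho)^2+\frac{\kappa\nu r}4\le\Phi(n)+O(1/\nu).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
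If the first inequality failed for arbitrarily large $n$, we would have a
sequence of graphs with $T\ge\Phi(n)+1$, contrary to \eqref{eq:master}.
The second inequality follows from \eqref{eq:expansion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Otherwise, for every $j$ there is a graph on $n\ge j$ vertices for which
$j(\Phi(n)+1-T)/\sqrt n$ vertex deletions do not suffice. Since $n$
deletions always suffice, these graphs satisfy
$T>\Phi(n)+1-n^{3/2}/j$, so \eqref{eq:master} applies to them. By
Lemma~\ref{lem:core}(i) it is enough to delete $X$, and
$r\le4(\Phi(n)+1-T)/(\kappa\nu)$. This is a contradiction for large $j$.
\end{proof}

\subsection{The extremal graphs}
\begin{proof}[Proof of Theorem~\ref{thm:exact}]
The graphs $G(\Pi)$ in the statement have the stated numbers of vertices
and triangles. Conversely, consider a sequence of graphs $G$, with
$q\to\infty$, that have at least the stated number of triangles. We keep
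the notation of Section~\ref{sec:upper}. We first show that $r=0$ and that
the core is a plane of the required kind.

\medskip\noindent
\emph{The affine case.} Here $\rho=q$ and $T\ge\Phi(n)=q^3+q^2$. By
\eqref{eq:master}, we have $r=0$, $T=m=q^3+q^2$ and $b=q^2+\beta$ with
$\beta=O(1)$. Thus $a=q^2+q-2\beta$ and $\sum_p(y_p-q)=2\beta q$. Since
the $y_p$ are integers, \eqref{eq:square} with $d=q$ gives
\[
 2|\beta|q\le\sum_p(y_p-q)^2+2\mu=\beta^2-\beta.
\]
Hence $\beta=0$, $\mu=0$ and $y_p=q$ for all $p$. The dual of the core is
therefore a $2$-$(q^2,q,1)$ design, that is, an affine plane of order $q$.

\medskip\noindent
\emph{The projective case.} Put $Q=q^2+q+1=\nu^2$, so that $T\ge(q+1)Q$.
Write $b=Q-k$ and $a=Q+2k-r$. We have
$(q+1)Q=\nu^3+\nu^2/2-3\nu/8+O(1)=\Phi(n)-\nu/6+O(1)$, so
\eqref{eq:master} gives $(\sqrt b-\rho)^2\le1/6+o(1)$. By
\eqref{eq:expansion}, it follows that $|\sqrt b-\nu|\le0.58$, and so
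$|k|\le1.2q$.

As in Roman's bound \cite{Roman}, we use that
$(y-q)(y-q-1)\ge0$ for every integer $y$. Let
$D=\sum_p(y_p-q)(y_p-q-1)$. By \eqref{eq:pairs},
\[
 2q\bigl(m-(q+1)Q\bigr)=k(k-1)-D-2\mu-rq(q+1).
\]
Since $q\le\nu\le q+1$, Lemma~\ref{lem:core}(ii) gives
$2q(T-m)\le(1-\kappa)(2\mu+rq(q+1))$. Adding these relations, we get
\begin{equation}\label{eq:chord}
 2q\bigl(T-(q+1)Q\bigr)+D+\kappa\bigl(2\mu+rq(q+1)\bigr)\le k(k-1).
\end{equation}
All three terms on the left are nonnegative. In particular,
$T-m\le k(k-1)/(2\kappa q)=O(|k|)$, so
\begin{equation}\label{eq:m-lower}
 m\ge(q+1)Q-O(|k|).
\end{equation}
We claim that $k=0$. Write $|\ell|$ for the number of points on a line
$\ell$.

Suppose that $k<0$. Counting pairs of points gives
$\sum_\ell|\ell|(|\ell|-1)\le a(a-1)$. Since
$|\ell|(|\ell|-1)\ge2q|\ell|-q(q+1)$ and $a\le Q+2k$, we obtain
\[
 2qm\le a(a-1)+bq(q+1)\le2q(q+1)Q+k(3Q-1+4k).
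\]
Thus $m\le(q+1)Q-|k|q$, contrary to \eqref{eq:m-lower}.

Suppose that $k>0$. Call a line \emph{long} if
$e_\ell:=|\ell|-q-1$ is positive, and let $E$ be the sum of $e_\ell$ over
the long lines. By \eqref{eq:m-lower},
\begin{equation}\label{eq:excess}
 E\ge m-(q+1)b\ge(1-o(1))kq.
\end{equation}
Every line $\ell$ satisfies $\sum_{p\in\ell}(y_p-1)\le b-1=q(q+1)-k$,
which we rewrite as
\begin{equation}\label{eq:long}
 \sum_{p\in\ell}(q-y_p)\ge(e_\ell-1)(q-1)+k-2.
\end{equation}
If $k\ge4$, then $q-1$ and $k-2$ are both at least $\frac23(k-1)$, so the
right side is at least $\frac23(k-1)e_\ell$ for a long line. Summing over
the long lines and using \eqref{eq:chord}, we find that
\[
 \tfrac23(k-1)E\le\sum_{p:\,y_p<q}y_p(q-y_p)\le\tfrac12qD
 \le\tfrac12qk(k-1).
\]
Hence $E\le\frac34kq$, contrary to \eqref{eq:excess}.

If $1\le k\le3$, then \eqref{eq:chord} gives $r=0$ and $D\le6$. All but
at most three points therefore have $y_p\in\{q,q+1\}$, and the exceptions
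have $|y_p-q|\le3$. Let $W=\{p:y_p=q\}$. Since $m=T\ge(q+1)Q$, we have
$\sum_p(q+1-y_p)\le2k(q+1)$, and so $|W|\le6q+O(1)$. On the other hand,
\eqref{eq:long} gives $\sum_{p\in\ell}(q+1-y_p)\ge e_\ell q+k$, so a long
line contains at least $e_\ell q-O(1)$ points of $W$. As two lines share
at most one point, there are at most six long lines, each with
$e_\ell\le6$. Thus $E\le36$, again contrary to \eqref{eq:excess}.

So $k=0$, and \eqref{eq:chord} gives $T=(q+1)Q$ and $r=\mu=D=0$. The $Q$
points have $y_p\le q+1$ and $\sum_py_p=(q+1)Q$, so $y_p=q+1$ for all
$p$. The dual of the core is a $2$-$(Q,q+1,1)$ design. Hence the core is
a projective plane of order $q$.

\medskip
In both cases the core $\Pi$ covers all vertices and any two of its lines
meet. By Lemma~\ref{lem:core}(i), an edge of $G$ outside $G(\Pi)$ would
join a point $p$ to an end $s$ of a line $st$ not containing $p$. Take a
line through $p$ with an end $s'$, and let $p'$ be the point where it
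meets $st$. Then $pstp's'$ is a five-cycle. Therefore $G=G(\Pi)$.
\end{proof}

\subsection{Other numbers of vertices}\label{sec:other}
By Theorem~\ref{thm:stability}, there is $c>0$ such that, for large $n$,
the triangles of any $C_5$-free graph with $T\ge\Phi(n)-c\nu$ form a
Bollob\'as--Gy\H{o}ri graph. This is false for $c>2/3$. Let $\Pi$ be a
projective plane of order $q$. Delete a point $p$ from $G(\Pi)$, and let
$s_0t_0,\ldots,s_qt_q$ be the lines through $p$. Add two books with
disjoint new bases, one with pages $s_0,\ldots,s_q$ and the other with
pages $t_0,\ldots,t_q$. In $G(\Pi)-p$, ends of two different lines
$s_it_i$ are at distance at least four. Hence a cycle through a new
vertex either lies in one new book or has length at least six. The graph
is therefore $C_5$-free. It has $n=3(q^2+q+2)$ vertices and
$(q+1)(q^2+q+2)=\Phi(n)-(2/3+o(1))\nu$ triangles, and it is not a
Bollob\'as--Gy\H{o}ri graph. We do not know whether it beats every such
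graph for infinitely many $q$.

\section{Proof of Lemma~\ref{lem:core}}\label{sec:core}
We first use five-cycles to restrict the edges that meet the core. We then
distribute the triangles that meet $X$ among the vertices of $X$. Let $S$
be the set of ends of lines. The assumption on $|P|$ and $|\cL|$ gives
$r=o(n)$.

\subsection{Edges meeting the core}
Each point is collinear with at least $(1-2\eta)\nu((1-\eta)\nu-1)$ other
points, and each line meets at least $(1-\eta)\nu((1-2\eta)\nu-1)$ other
lines. For large $n$, it follows that
\begin{equation}\label{eq:most}
\begin{gathered}
 \text{each point is collinear with at least $(1-3\eta)|P|$ other points,}\\
 \text{each line meets at least $(1-3\eta)|\cL|$ other lines.}
\end{gathered}
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:core}(i)]
Suppose that two points $p,p'$ are adjacent. If they lie on a line $st$,
then a third point $p''$ on this line gives the five-cycle $pp'sp''t$.
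Otherwise \eqref{eq:most} gives a point $p''$ collinear with both, through
two different lines with ends $s$ and $s'$. Then $psp''s'p'$ is a
five-cycle.

Suppose next that $st$ and $s't'$ are different lines and that $s,s'$ are
adjacent. If the lines meet in $p$, then $stpt's'$ is a five-cycle.
Otherwise \eqref{eq:most} gives a third line, with an end $s''$, that
meets them in two different points $p$ and $p'$. Then $sps''p's'$ is a
five-cycle. It follows that a triangle in $P\cup S$ consists of a point
and a line.
\end{proof}

Deleting the edges that lie in no triangle changes neither $T$ nor the
cores of $G$. We assume from now on that there are no such edges, so
Proposition~\ref{prop:basic} applies. For $v\in X$, let $P(v)$ be the set
of points adjacent to $v$, and let $\cL(v)$ be the set of lines with at
least one end adjacent to $v$. Call $v$ \emph{mixed} if both sets are
nonempty.

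\begin{lemma}\label{lem:attach}
Let $u,v\in X$ be equal or adjacent.
\begin{enumerate}
\item[(i)] No two points of $P(u)\cup P(v)$ are collinear, and
$|P(u)\cup P(v)|\le(1+3\eta)\nu$.
\item[(ii)] No two lines of $\cL(v)$ meet, and
$|\cL(v)|\le(1+\frac32\eta)\nu$.
\item[(iii)] If $v$ is mixed, then $|P(v)|\le4\eta\nu$ and
$|\cL(v)|\le4\eta\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p,p'$ be different points on a line $st$. If both are adjacent to
$v$, then $vpstp'$ is a five-cycle, and likewise for $u$. If $u\ne v$,
$p\in P(u)$ and $p'\in P(v)$, then $upsp'v$ is a five-cycle. So every
line contains at most one point of $P(u)\cup P(v)$, and this set has size
at most $|\cL|/((1-2\eta)\nu)$. This proves (i).

If two lines $st$ and $s't'$ meet in $p$, and $v$ is adjacent to $s$ and
$s'$, then $vstps'$ is a five-cycle. So $|\cL(v)|\le|P|/((1-\eta)\nu)$,
which proves (ii).

Let $p\in P(v)$ and $\ell\in\cL(v)$, with $p$ not on $\ell$. Then no line
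through $p$ meets $\ell$. Indeed, if a line through $p$ with an end $s'$
met $\ell$ in $p'$, then the end $s$ of $\ell$ adjacent to $v$ would give
the five-cycle $vps'p's$. Now fix $p\in P(v)$. By (ii), at most one line
of $\cL(v)$ contains $p$. The others have disjoint point sets and contain
no point collinear with $p$. By \eqref{eq:most},
$(|\cL(v)|-1)(1-\eta)\nu\le3\eta|P|$. Fixing $\ell\in\cL(v)$ instead and
using (i), we get $(|P(v)|-1)(1-2\eta)\nu\le3\eta|\cL|$ in the same way.
These two inequalities give (iii).
\end{proof}

Let $y(v)$ be the number of lines with both ends adjacent to $v\in X$, and
put
\[
 \alpha(v)=\tfrac12|N(v)\cap S|=\tfrac12\bigl(y(v)+|\cL(v)|\bigr).
\]
We have $y(v)<(1-2\eta)\nu$, since otherwise $v$ could be added to the
core as a point. With Lemma~\ref{lem:attach}(ii), this gives
\begin{equation}\label{eq:alpha-max}
 \alpha(v)\le(1-\eta/4)\nu.
\end{equation}
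The next lemma shows that large values of $\alpha$ require many pairs of
lines that do not meet.

\begin{lemma}\label{lem:alpha}
We have $\sum_{v\in X}\alpha(v)^2\le2\mu+\nu r$.
\end{lemma}

\begin{proof}
Count the two-edge paths that have their middle vertex in $X$ and join
ends of two different lines. A vertex $v$ is the middle of at least
$\frac12\cdot2\alpha(v)(2\alpha(v)-2)$ of them. By
Lemma~\ref{lem:attach}(ii), the two lines of such a path do not meet.

We claim that two lines $st$ and $s't'$ are joined by at most four such
paths. Each of the four pairs $ss',st',ts',tt'$ is nonadjacent, so it has
at most two common neighbors. The claim is clear if each pair has at most
one in $X$. Suppose that $s,s'$ have two common neighbors in $X$. If
$s,t'$ had a common neighbor $v'\in X$, we could choose a common neighbor
$v\in X\setminus\{v'\}$ of $s,s'$ and obtain the five-cycle $svs't'v'$.
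By symmetry, $t,s'$ have no common neighbor in $X$ either. This proves the
claim.

Thus $\sum_v2\alpha(v)(\alpha(v)-1)\le4\mu$, and the lemma follows from
\eqref{eq:alpha-max}.
\end{proof}

\subsection{Distributing the remaining triangles}
\begin{proof}[Proof of Lemma~\ref{lem:core}(ii)]
By Proposition~\ref{prop:basic}(iv), $X$ spans $O(r^{3/2})$ edges and
triangles. We may therefore set aside $O(r^{3/2})$ triangles: those
inside $X$, and those containing an edge of $G[X]$ that lies in at most
two triangles. By part (i) and Proposition~\ref{prop:basic}(ii), every
other triangle that meets $X$ has one of the following types.
\begin{enumerate}
\item[(a)] It consists of a vertex of $X$ and a line.
\item[(b)] It consists of a vertex of $X$, a point and a vertex of $S$.
\item[(c)] It belongs to a book with base in $X$, and its page is in $S$.
\item[(d)] It belongs to a book with base in $X$, and its page is in $P$.
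\end{enumerate}
In types (c) and (d), the book has at least three pages and each spoke
lies in only one triangle.

A triangle of type (a) or (c) has two edges between $X$ and $S$, and no
such edge lies in two triangles of these types. Indeed, an edge $vs$ with
$v\in X$ and $s\in S$ lies in at most one triangle of type (a), and a
spoke of a triangle of type (c) lies in no other triangle. So these two
types contribute at most $\sum_{v\in X}\alpha(v)$ triangles.

Assign each triangle of type (b) to its vertex $v\in X$, which is mixed.
By Proposition~\ref{prop:basic}(iii) and Lemma~\ref{lem:attach}(iii), $v$
receives at most $|P(v)|+2|\cL(v)|\le12\eta\nu$ of them.

For an edge $uv$ of $G[X]$, let $k(uv)$ be the number of triangles of type
(d) with base $uv$, and put $x(v)=\sum_uk(uv)$. Then $x(v)\le|P(v)|$. We
have $k(uv)<(1-\eta)\nu$, since otherwise $uv$ could be added to the core
as a line. If $k(uv)>0$, then $k(uv)=|P(u)\cap P(v)|$, so
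Lemma~\ref{lem:attach}(i) gives
\begin{equation}\label{eq:x}
 x(u)+x(v)-k(uv)\le(1+3\eta)\nu.
\end{equation}
Also $x(v)\le(1+3\eta)\nu$ for every $v\in X$.

We divide each $k(uv)$ between $u$ and $v$ so that no vertex receives more
than $(\frac12-\frac\eta4)\nu$. Call $u$ \emph{heavy} if
$x(u)\ge0.99\nu$. At each heavy vertex $u$, mark one edge with the largest
value of $k$. Every other edge $uv$ with $k(uv)>0$ has $k(uv)\le x(u)/2$,
so \eqref{eq:x} gives $x(v)\le0.51\nu$. In particular, $v$ is not heavy.
On these edges, give $\frac1{16}k(uv)$ to $u$ and $\frac{15}{16}k(uv)$ to
$v$. On all remaining edges, divide $k$ equally. A heavy vertex $u$ whose
marked edge has value $k_0$ receives
\[
 \tfrac12k_0+\tfrac1{16}(x(u)-k_0)
 \le\tfrac7{16}(1-\eta)\nu+\tfrac1{16}(1+3\eta)\nu
 =\left(\tfrac12-\tfrac\eta4\right)\nu.
\]
A vertex that takes the larger share on some edge receives at most
$\frac{15}{16}\cdot0.51\nu<0.48\nu$. Any other vertex $v$ receives
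$x(v)/2<0.495\nu$.

Let $c(v)$ be the total amount that $v$ receives from types (b) and (d).
We have shown that
\begin{equation}\label{eq:charge}
 T\le m+\sum_{v\in X}\bigl(\alpha(v)+c(v)\bigr)+O(r^{3/2}).
\end{equation}
We claim that every $v\in X$ satisfies
\[
 \alpha(v)+c(v)\le\frac{\alpha(v)^2}{2\nu}+\frac\nu2-2\kappa\nu.
\]
If $P(v)$ is empty, then $c(v)=0$, and the claim follows from
\eqref{eq:alpha-max} because
$(\nu-\alpha(v))^2/(2\nu)\ge\eta^2\nu/32=2\kappa\nu$. If $\cL(v)$ is
empty, then $\alpha(v)=0$ and $c(v)\le(\frac12-\frac\eta4)\nu$. If $v$ is
mixed, then $\alpha(v)\le4\eta\nu$ and
$c(v)\le12\eta\nu+x(v)\le16\eta\nu$. This proves the claim.

Since $\alpha(v)\le\nu$, the claim implies
$\alpha(v)+c(v)\le(1-\kappa)\bigl(\alpha(v)^2/(2\nu)+\nu/2\bigr)-\kappa\nu$.
Substituting into \eqref{eq:charge} and applying Lemma~\ref{lem:alpha}, we
obtain
\[
 T\le m+(1-\kappa)\left(\frac\mu\nu+\frac{\nu r}2\right)
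 +\frac r2+O(r^{3/2})-\kappa\nu r.
\]
As $r=o(\nu^2)$, the last three terms have nonpositive sum for large $n$.
\end{proof}

\section{Proof of Lemma~\ref{lem:bipartite}}\label{sec:bipartite}
The estimates up to \eqref{eq:holder} are those of
\cite[Section~3]{GHY}. We reproduce them because we need the case of
equality, and because we must keep track of the sizes of the books.

\subsection{Second neighborhoods}\label{sec:second}
Consider any book system, with spoke graph $H$. Orient each spoke toward
its page, and write $s\to p$ for the resulting \emph{arc}. In this section
and the next, $N(v)$, $N^-(v)$, $d(v)$, $d^+(v)$ and $d^-(v)$ refer to
$H$. Thus $t_v=d^+(v)+d^-(v)/2$. Let $N_2(v)$ be the set of vertices
$w\ne v$ with $N(v)\cap N(w)\ne\varnothing$, and define
\[
 M(v,w)=|N(v)\cap N(w)|-\tfrac12|N^-(v)\cap N^-(w)|.
\]
Every four-cycle of $H$ lies in one book by
Proposition~\ref{prop:blocks}. So if two distinct vertices have more than
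one common neighbor, then either they form a base and their common
neighbors are its pages, or they are pages of one book and their common
neighbors are the ends of its base. In the second case $M(v,w)=1$. Hence
$M(v,w)\le1$ unless $v=w$ or $vw$ is a base. For fixed $v$, these
exceptional terms sum to at most $d(v)+d^+(v)$. Every vertex set $U$
therefore satisfies
\begin{equation}\label{eq:cap}
 \sum_{w\in U}M(v,w)\le|U\cap N_2(v)|+2d(v).
\end{equation}
Put $d^*(s)=d(s)-d^+(s)/2$. Taking $U=V(H)$ gives
\begin{equation}\label{eq:h}
 h(v):=\sum_{v\to p}d(p)+\sum_{s\to v}d^*(s)\le|N_2(v)|+2d(v).
\end{equation}

\subsection{The sizes of the two sides}
Now assume the hypotheses of Lemma~\ref{lem:bipartite}. Let $A,B$ be the
sides of $H$, with $|A|\ge|B|$. Let $e=e(H)$, and let $e_A$ and $e_B$ be
the numbers of arcs starting in $A$ and in $B$. We write $\sum_A$ and
$\sum_B$ for sums over these arcs $s\to p$, and $k(sp)$ for the number of
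pages in the book containing $sp$. Note that $k(sp)\le d^+(s)$.

The ends of a base lie on the same side. Consider a book with base
$st\subseteq A$ and $k$ pages, and let $z\in N_2(s)\cap N_2(t)$. Paths
$spz$ and $tp'z$ with $p\ne p'$ would form a five-cycle with $st$. So $z$
is adjacent to a page of this book, and
\[
 |N_2(s)|+|N_2(t)|\le|A|+\sum_{p\text{ a page}}d(p).
\]
Multiply by $2k$, sum over the books with base in $A$, and apply
\eqref{eq:h}. As the maximum degree is $O(\sqrt n)$, this gives the first
inequality below, and the second is symmetric. The third follows by
multiplying $h(v)\le|B|+2d(v)$ by $d^-(v)$ and summing over $v\in B$.
\begin{align}
 \sum\nolimits_A\bigl(2d^+(s)-k(sp)\bigr)d(p)
   +2\sum\nolimits_Bd^+(p)d^*(s)&\le|A|e_A+O(n^2),\label{eq:one}\\
 \sum\nolimits_B\bigl(2d^+(s)-k(sp)\bigr)d(p)
   +2\sum\nolimits_Ad^+(p)d^*(s)&\le|B|e_B+O(n^2),\label{eq:two}\\
 \sum\nolimits_Bd^-(s)d(p)
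   +\sum\nolimits_Ad^-(p)d^*(s)&\le|B|e_A+O(n^2).\label{eq:three}
\end{align}
Replace $k(sp)$ by $d^+(s)$, and add the three inequalities with
coefficients $\frac23,1,\frac23$. An arc $s\to p$ of either direction then
contributes
\[
 \tfrac53d^+(s)d^+(p)+d^+(s)d^-(p)+2d^-(s)d^+(p)+\tfrac23d^-(s)d^-(p)
 \ge\tfrac32\omega(s)\omega(p)
\]
to the left side, where $\omega(v)=d^+(v)+\frac23d^-(v)$. Thus
$R=\frac32\sum_{s\to p}\omega(s)\omega(p)$ is at most
$\frac23ne_A+|B|e_B+O(n^2)$. The same bound holds with $A$ and $B$
exchanged.

Give each arc $s\to p$ the weight $1/\omega(s)$ at $s$ and the weight
$2/(3\omega(p))$ at $p$. The product of these weights and
$\frac32\omega(s)\omega(p)$ is one, and the weights at any vertex sum to
at most one. H\"older's inequality gives $e^3\le|A||B|R$, so
\begin{equation}\label{eq:holder}
 e^3\le|A||B|\min\bigl\{\tfrac23ne_A+|B|e_B,\ |A|e_A+\tfrac23ne_B\bigr\}
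 +O(n^4).
\end{equation}

Consider any subsequence along which $|A|/n$, $|B|/n$, $e_A/e$ and
$e^2/n^3$ converge, say to $\alpha,\beta,\theta$ and $\lambda$. Then
$\alpha+\beta=1$, $\alpha\ge\frac12$ and
\[
 \tfrac4{27}\le\lambda\le\alpha\beta\min\bigl\{\tfrac23\theta+\beta(1-\theta),\
 \alpha\theta+\tfrac23(1-\theta)\bigr\}.
\]
If $\alpha\ge\frac23$, the second expression gives
$\lambda\le\alpha^2\beta$. If $\alpha\le\frac23$, we average the two
expressions with weights $2\beta-\alpha$ and $2\alpha-\beta$, and obtain
\[
 \lambda\le\alpha\beta\left(\tfrac43-3\alpha\beta\right)
 =\tfrac4{27}-3\left(\alpha\beta-\tfrac29\right)^2.
\]
In either case $\alpha=\frac23$ and $\lambda=\frac4{27}$. The first
expression must then be at least $\frac23$, which forces $\theta=1$. We
conclude that
\[
 |A|=(2+o(1))\nu^2,\qquad|B|=(1+o(1))\nu^2,\qquad
 e=(2+o(1))\nu^3,\qquad e_B=o(\nu^3).
\]
In particular, $T=e/2=(1+o(1))\nu^3$.

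\subsection{Finding the configuration}
Discard all triangles with base in $B$. The estimates for $|A|$, $|B|$ and
$e$ remain valid, and all arcs now go from $A$ to $B$. For an arc
$s\to p$, set
\[
 \xi_1=\frac{(2d(s)-k(sp))d(p)}{2\nu^2},\qquad
 \xi_2=\frac\nu{d(s)},\qquad \xi_3=\frac{2\nu}{d(p)}.
\]
Each $\xi_i$ has average at most $1+o(1)$ over the arcs. For $\xi_1$ this
is \eqref{eq:one}, applied to the new system. For the other two, use
$\sum_{s\to p}1/d(s)\le|A|$ and $\sum_{s\to p}1/d(p)\le|B|$. Every arc has
$\xi_1\xi_2\xi_3=2-k(sp)/d(s)\ge1$, and hence $\xi_1+\xi_2+\xi_3\ge3$. So
this sum is $3+o(1)$ on all but $o(e)$ arcs. On those arcs each $\xi_i$ is
$1+o(1)$, and therefore
\[
 d(s)=(1+o(1))\nu,\qquad k(sp)=(1+o(1))\nu,\qquad d(p)=(2+o(1))\nu.
\]
Call a triangle \emph{regular} if both its spokes are such arcs. There are
$(1-o(1))\nu^3$ regular triangles. Their distinct bases are pairwise
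disjoint, since an end of such a base has more than half of its spokes in
the corresponding book. These bases, together with the pages of the regular
triangles, thus form a configuration.

Let $\Gamma$ be the bipartite graph that joins the base and the page of
each regular triangle. It is $C_4$-free, has maximum degree at most
$(1+o(1))\nu$, and has at most $(1+o(1))\nu^2$ vertices on each side.
Since it has $(1-o(1))\nu^3$ edges, each side has $(1+o(1))\nu^2$
vertices, and the set $Z$ of vertices of degree less than
$(1-\eta/4)\nu$ has size $o(n)$.

Delete $Z$, and then repeatedly delete any vertex that has at least
$\eta\nu/4$ deleted neighbors. If $Z$ is empty, nothing is deleted.
Otherwise fewer than $|Z|$ further vertices are deleted. Indeed, $Z$ and
the first $|Z|$ of them would span at least $|Z|\eta\nu/4$ edges, whereas a
$C_4$-free graph on $2|Z|$ vertices has $O(|Z|^{3/2})=o(|Z|\nu)$ edges.
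The surviving vertices have at least $(1-\eta/2)\nu$ surviving neighbors,
so they form the required configuration. This completes the proof of
Lemma~\ref{lem:bipartite}.\qed

\section{Proof of Lemma~\ref{lem:near}}\label{sec:near}
As in \cite{GHY,CGZZ}, we pass to a weighted graph on a bounded number of
vertex classes that has no closed walk of length five. Such a graph has no
loops, triangles or five-cycles. We then show that it is bipartite.

\subsection{Weighted graphs without closed five-step walks}
Let $J$ be a graph with positive vertex weights $w_v$, and let $w(U)$ be
the total weight of a set $U$. Write $\sigma(v)=w(N_J(v))$ and
$e_w(J)=\sum_{uv\in E(J)}w_uw_v$. The following lemma and its proof are
those of \cite[Lemma~5.1]{GHY}, with weaker numerical hypotheses.

\begin{lemma}\label{lem:dense}
Let $J$ have total vertex weight one and no closed walk of length five. If
$e_w(J)\ge0.2155$ and $\sigma(v)\ge\delta:=0.082$ for all $v$, then $J$ is
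bipartite.
\end{lemma}

\begin{proof}
Since
$\sum_{uv\in E(J)}w_uw_v(\sigma(u)+\sigma(v))=\sum_vw_v\sigma(v)^2\ge4e_w(J)^2$,
some edge $uv$ has $\sigma(u)+\sigma(v)\ge4e_w(J)$. The set $D$ of vertices
adjacent to neither $u$ nor $v$ then has weight $\lambda\le0.138<2\delta$.

For any vertex $x$, the set $N^2(x)=N_J(N_J(x))$ is independent and
disjoint from $N_J(x)$. The sets $L=N^2(u)$ and $R=N^2(v)$ are disjoint,
and they contain $N_J(v)$ and $N_J(u)$, respectively. Let $Z$ be the
complement of $L\cup R$, and put $z=w(Z)$. Both $Z$ and its neighborhood
lie in $D$. Adjacent vertices have disjoint neighborhoods and
$\lambda<2\delta$, so $Z$ is independent. The edges meeting $Z$ thus have
weight at most $z(\lambda-z)\le\lambda^2/4$.

Suppose that $J$ is not bipartite. Then some $x\in Z$ has neighbors in both
$L$ and $R$. As $N_J(x)\subseteq D\setminus Z$, we have
$z\le\lambda-\delta<\delta$. A neighbor of $x$ in $R$ has all its
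neighbors in $L\cup Z$, so $U=N^2(x)\cap L$ has weight at least $\delta-z$.
The same holds for $U'=N^2(x)\cap R$. By symmetry, assume that
$w(U)\le w(U')$.

Scale down the weights on $N_J(x)$ so as to remove a total weight of
$\delta-z$. An edge between $L$ and $R$ that meets $N_J(x)$ has its other
end in $U\cup U'$, where the weights are unchanged. So the weight of the
edges between $L$ and $R$ drops by at most
$(\delta-z)w(U')\le w(U)w(U')$. After the scaling, $L\cup R$ has weight
$1-\delta$. There are no edges between $U$ and $U'$, so the edges between
$L$ and $R$ now have weight at most $(1-\delta)^2/4-w(U)w(U')$. In the
original weights, we obtain
\[
 e_w(J)\le\frac{(1-\delta)^2}4+\frac{\lambda^2}4
 \le0.210681+0.004761<0.2155,
\]
a contradiction.
\end{proof}

\subsection{The graph on the classes}
We need three results of Conlon, Fox, Sudakov and Zhao. For a function $f$
on $V^2$, where $V$ is a finite probability space, write
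\[
 \|f\|_\square=\max_{U,U'\subseteq V}\bigl|\EE(f\mathbf1_{U\times U'})\bigr|,
 \qquad
 t(C_j,f)=\EE\,f(x_1,x_2)f(x_2,x_3)\cdots f(x_j,x_1).
\]
For a partition $\cP$ of $V$, let $f_\cP$ be the function obtained by
averaging $f$ over each product of two classes.

\begin{theorem}[{\cite[Theorems~2.2, 3.1 and~4.1]{CFSZ}}]\label{thm:cfsz}
Let $f\colon V^2\to[0,\infty)$ and $g\colon V^2\to[0,1]$ be symmetric.
\begin{enumerate}
\item[(i)] For every $\xi>0$, there is a partition $\cP$ into at most
$2^{32\EE f/\xi^2}$ classes such that
$\|(f-f_\cP)\mathbf1_{f_\cP\le1}\|_\square\le\xi$.
\item[(ii)] If $0<\xi<1$, $C\ge1$, $t(C_4,f)\le C$ and
$\|f-g\|_\square\le\xi^4$, then $t(C_5,g)\le t(C_5,f)+11C\xi$.
\item[(iii)] For every $\zeta>0$, there is $\gamma>0$, depending only on
$\zeta$, with the following property. If $t(C_5,g)\le\gamma$, then some
symmetric set $D\subseteq V^2$ satisfies $\EE(g\mathbf1_D)\le\zeta$ and
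$t(C_5,g\mathbf1_{V^2\setminus D})=0$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:near}]
Every vertex has $d(u)\ge t_u\ge0.499\nu$. By \eqref{eq:h},
$0.249\nu\,d(v)\le h(v)\le n+2d(v)$, so the maximum degree of $H$ is
$O(\sqrt n)$. The description of common neighbors in
Section~\ref{sec:second} then gives
\begin{equation}\label{eq:c4}
 \sum_{v,w}|N(v)\cap N(w)|^2\le4n^2+2\sum_vd(v)^2=O(n^2).
\end{equation}
Every triangle of a book system uses a base, so $H$ has neither triangles
nor five-cycles. Hence it has no closed walk of length five.

Consider a partition of $V(H)$ into a bounded number of nonempty classes
$V_i$, and put
\[
 w_i=\frac{|V_i|}n,\qquad
 Y_{ij}=\frac{\sqrt n\,|\{(s,p)\in V_i\times V_j:s\to p\}|}{|V_i||V_j|},
 \qquad W_{ij}=Y_{ij}+Y_{ji}.
\]
Our hypotheses on $T$ and $t_v$ give
\begin{equation}\label{eq:totals}
 \sum_{i,j}w_iw_jW_{ij}\ge\frac4{\sqrt{27}}-o(1),\qquad
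 \sum_jw_j\left(Y_{ij}+\tfrac12Y_{ji}\right)\ge\frac{0.499}{\sqrt3}>0.288.
\end{equation}
Fix $i$. Let $\alpha_z$ be the number of arcs from $V_i$ to a vertex $z$,
and $\beta_z$ the number of arcs from $z$ to $V_i$. By \eqref{eq:cap},
\[
 \sum_z\left(\alpha_z+\frac{\beta_z}{\sqrt2}\right)^2
 \le\sum_z\left((\alpha_z+\beta_z)^2-\frac{\beta_z^2}2\right)
 =\sum_{v,w\in V_i}M(v,w)\le|V_i|^2+O(\sqrt n\,|V_i|).
\]
Applying Cauchy--Schwarz on each class, we get
\begin{equation}\label{eq:row}
 \sum_jw_j\left(Y_{ij}+\frac{Y_{ji}}{\sqrt2}\right)^2
 \le1+O\left(\frac1{w_i\sqrt n}\right).
\end{equation}
The squares in \eqref{eq:row} for the pairs $(i,j)$ and $(j,i)$ sum to at
least $\frac12(1+1/\sqrt2)^2W_{ij}^2$. Multiplying by $w_i$ and summing
over $i$, we obtain, for large $n$,
\begin{equation}\label{eq:energy}
 \sum_{i,j}w_iw_jW_{ij}^2\le\frac4{(1+1/\sqrt2)^2}+o(1)<1.373.
\end{equation}

We now choose the partition. Fix a small $\epsilon>0$, put
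$\Lambda=3/\epsilon^2$, and give $V(H)$ the uniform measure. Let $f$ be
$\sqrt n/\Lambda$ times the adjacency matrix of $H$. Then $\EE f=O(1)$ and
$t(C_5,f)=0$, and \eqref{eq:c4} gives $t(C_4,f)\le C$ for a constant
$C\ge1$. Let $\gamma$ be given by Theorem~\ref{thm:cfsz}(iii) for
$\zeta=\epsilon^2/(2\Lambda)$, and choose $0<\xi<1$ with $11C\xi\le\gamma$.
Theorem~\ref{thm:cfsz}(i), applied with $\xi^4$, gives a partition $\cP$
into at most $K$ classes, where $K$ does not depend on $n$. On
$V_i\times V_j$ we have $f_\cP=W_{ij}/\Lambda$. Apply part (ii) to
$f\mathbf1_{f_\cP\le1}$ and $g=f_\cP\mathbf1_{f_\cP\le1}$ to get
$t(C_5,g)\le\gamma$. Then apply part (iii) to $g$, viewed as a function on
the classes with weights $w_i$.

The pairs outside $D$ on which $g$ is positive form a graph $J_0$ on the
classes with no closed walk of length five. By \eqref{eq:energy}, the pairs
with $W_{ij}>\Lambda$ contribute at most $1.373/\Lambda$ to
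$\sum w_iw_jW_{ij}$. Summing over the ordered pairs that are not edges of
$J_0$, we therefore have
\begin{equation}\label{eq:lost}
 \sum_{ij\notin E(J_0)}w_iw_jW_{ij}\le\Lambda\zeta+1.373/\Lambda\le\epsilon^2.
\end{equation}
By \eqref{eq:totals}, \eqref{eq:energy} and Cauchy--Schwarz,
\[
 e_w(J_0)\ge\frac{(4/\sqrt{27}-\epsilon^2-o(1))^2}{2\cdot1.373}
 \ge0.2158-O(\epsilon^2)-o(1).
\]

Call a class $i$ \emph{bad} if $w_i<\epsilon/K$ or
$\sum_{j\notin N_{J_0}(i)}w_jW_{ij}>\epsilon$. By \eqref{eq:lost}, the bad
classes have total weight at most $2\epsilon$. For any other class $i$,
\eqref{eq:totals}, \eqref{eq:row} and Cauchy--Schwarz give
\[
 (0.288-\epsilon)^2
 \le\Bigl(\sum_{j\in N_{J_0}(i)}w_j\left(Y_{ij}+\tfrac12Y_{ji}\right)\Bigr)^2
 \le(1+o(1))\,w(N_{J_0}(i)).
\]
Delete the bad classes from $J_0$ to obtain $J$. This lowers $e_w$ and each
weighted degree by at most $2\epsilon$, and rescaling the weights to sum to
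one can only raise them. Since $0.288^2>0.082$, the graph $J$ satisfies the
hypotheses of Lemma~\ref{lem:dense} when $\epsilon$ is small and $n$ is
large. Hence $J$ is bipartite.

At most $2\epsilon n\cdot O(\sqrt n)$ spokes meet a bad class. By
\eqref{eq:lost}, at most $\epsilon^2n^{3/2}$ spokes belong to pairs of
classes that are not edges of $J_0$. Deleting these $O(\epsilon n^{3/2})$
spokes makes $H$ bipartite. The implied constant does not depend on
$\epsilon$, which was arbitrary, so the lemma follows.
\end{proof}

\end{document}
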